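\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ddef}[thm]{Definition}

\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}[1]{^{\langle #1\rangle}}

\begin{document}

\title[Joins of sequentially connected complexes]
{On Joins of Sequentially Connected Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orner, Wachs and Welker proved that sequential connectivity and
sequential acyclicity pass to joins. An elementary proof of their theorem is
given. First, the nonmaximal faces of each factor are contracted to a vertex
by a homotopy that respects the filtration by facet dimension. Second, the
two homotopies are joined. No fiber lemma is needed, and the pure case is not
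assumed. Finally, short proofs are given of their theorems on the homotopy
type of sequentially connected complexes and on semipure posets.
\end{abstract}

\maketitle

\section{Introduction}

Stanley \cite[Sec.~III.2]{st} extended the Cohen-Macaulay property to nonpure
complexes under the name {\em sequential Cohen-Macaulayness}. Duval \cite{D}
and Wachs \cite{w1} recast it in terms of the homology of certain
subcomplexes, and Bj\"orner, Wachs and Welker \cite{bww} developed the
resulting theory together with its homotopy counterpart. We use the
definitions of \cite{bww}.

Complexes and posets are finite, and $\kk$ is a field or $\mathbb Z$. Every
complex contains the empty face. We do not distinguish a complex from its
geometric realization, or a face from its closed simplex. For a complex $\De$,
the facets of dimension at least $m$ generate a subcomplex, written
$\De\up m$.

\begin{ddef}
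A complex $\De$ is {\em sequentially connected} (resp.\ {\em sequentially
acyclic}) if, for $0\le m\le\dim\De$, the subcomplex $\De\up m$ is
$(m-1)$-connected (resp.\ has $\tilde H_r(\De\up m;\kk)=0$ for $r<m$).
\end{ddef}

\begin{ddef}
A complex is {\em sequentially homotopy Cohen-Macaulay}, or SHCM, if the links
of all its faces, the empty face included, are sequentially connected. It is
{\em sequentially Cohen-Macaulay}, or SCM, if they are all sequentially
acyclic.
\end{ddef}

\noindent
For pure complexes these are the usual properties HCM and CM. All such terms
apply to a poset $P$ through its order complex $\De(P)$.

\smallskip

Our subject is the join theorem \cite[Theorem~3.2]{bww}: {\em if $\De$ and
$\Ga$ are both sequentially connected, or both sequentially acyclic, then so
is $\De*\Ga$}. The description of S(H)CM posets by their open intervals rests
on it, as do the results of \cite{bww} on products, face posets and interval
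posets, and the poset version of Duval's criterion.

The original proof maps the face poset of $(\De*\Ga)\up m$ to an auxiliary
poset of intervals. It then applies two substantial results. One is Quillen's
fiber lemma \cite[Proposition~7.6]{q}. The other is the connectivity bound for
joins \cite{mi}, which contains the pure case and is usually deduced from the
K\"unneth formula and the Hurewicz theorem. We know of no other proof of the
homotopy statement. Over a field, the consequence for SCM complexes was also
obtained through tensor products of rings by Sabzrou, Tousi and Yassemi
\cite{sty}; see Rahimi \cite{ra} for a version for modules.

The proof given here uses neither of the two results just named. Its homotopy
version quotes only simplicial approximation, in the form that a map from $S^r$
to a complex can be deformed into the $r$-skeleton. Its homology version
quotes nothing, and writes each cycle as a boundary by a formula. The point is
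that sequential connectivity, a list of conditions indexed by $m$, can be
recorded in a {\em single} homotopy, and homotopies can be joined.

The techniques are classical. The homotopy is built face by face, as in the
carrier lemma \cite[Lemma~10.1]{bj} and the acyclic carrier theorem
\cite[\S13]{mu}. The formula in the homology version is the usual one for a
tensor product of chain homotopies \cite[Ch.~V]{ml}. The function $h$ used
below is, up to a shift, the degree of a face in the sense of Bj\"orner and
Wachs \cite{bw}, and it also enters the poset map of \cite{bww}.

\smallskip

Section~\ref{filt} constructs the homotopy and Section~\ref{joins} proves the
join theorem. These two sections are complete in themselves. The last two are
supplements. In Section~\ref{type} the same homotopy yields the wedge of
spheres theorem \cite[Theorem~2.2]{bww}, and in Section~\ref{semi} the poset
version of Duval's criterion \cite[Theorem~5.1]{bww} is derived without the
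rank selection theorem.

\section{Filtered homotopies}\label{filt}

For a face $F$ of $\De$, let
$$h(F)=\max\{\dim G \mid F\subseteq G\in\De\}.$$
Thus $\De\up m=\{F\mid h(F)\ge m\}$, and $E\subseteq F$ implies
$h(E)\ge h(F)$. A face $F$ is a {\em nonfacet}, that is, not maximal, exactly
when $\dim F<h(F)$. Every face of a nonfacet is a nonfacet.

\begin{lem}\label{homotopy}
Let $\De$ be sequentially connected, and let $v$ be a vertex with
$h(v)=\dim\De$. There is a homotopy $f_t:\De\to\De$, $t\in I=[0,1]$, with
$f_0=\id$, such that
\begin{enumerate}
\item[(i)] $f_t(F)\subseteq\De\up{h(F)}$ for all faces $F$ and all $t$,
\item[(ii)] $f_1$ sends all points of nonfacets to $v$.
\end{enumerate}
\end{lem}

\begin{proof}
We define the homotopy on the prisms $F\times I$ in order of increasing
dimension. When $F$ is reached, the map is given on the bottom and sides,
$(F\times 0)\cup(\partial F\times I)$, and takes values in $\De\up{h(F)}$.

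If $F$ is a facet, extend by retracting the prism onto its bottom and sides.
If $F$ is a nonfacet, send the top $F\times 1$ to $v$, which agrees with the
map on $\partial F\times1$. The boundary of the prism, a sphere of dimension
$\dim F<h(F)$, is now mapped into $\De\up{h(F)}$. This space is
$(h(F)-1)$-connected, so the map extends over the prism with values in it.
\end{proof}

The analog for homology concerns the augmented oriented chain complex $C(\De)$
over $\kk$.

\begin{lem}\label{chain}
Let $\De$ be sequentially acyclic. There is a linear map $s:C(\De)\to C(\De)$,
raising dimension by one, such that
\begin{enumerate}
\item[(i)] $sF\in C(\De\up{h(F)})$ for all faces $F$,
\item[(ii)] the chain map $f=\id-\partial s-s\partial$ vanishes on all
nonfacets.
\end{enumerate}
In particular, $s$ and $f$ preserve each $C(\De\up m)$.
\end{lem}

\begin{proof}
We define $sF$ in order of increasing dimension, starting with the empty face.
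If $F$ is a facet, put $sF=0$. If $F$ is a nonfacet, the chain
$z=F-s\partial F$ lies in $C(\De\up{h(F)})$, and
$\partial z=f\partial F=0$ by induction. Since $\dim F<h(F)$, the cycle $z$ is
the boundary of a chain of $\De\up{h(F)}$. Let $sF$ be such a chain. Then
$fF=0$.
\end{proof}

\section{Joins and links}\label{joins}

The join $\De*\Ga$ of complexes on disjoint vertex sets has the faces
$F\cup G$ with $F\in\De$ and $G\in\Ga$. Its points are the combinations
$(1-\lambda)x+\lambda y$ of points $x$ of $\De$ and $y$ of $\Ga$, with
$\lambda\in I$.

\begin{thm}[{\cite[Theorem~3.2]{bww}}]\label{join}
If $\De$ and $\Ga$ are sequentially connected (resp.\ sequentially acyclic
over $\kk$), then so is $\De*\Ga$.
\end{thm}

\begin{proof}
Joining with $\{\emptyset\}$ changes nothing, so assume that both factors have
vertices. Fix $0\le m\le\dim(\De*\Ga)$ and put $K=(\De*\Ga)\up m$. The facets
of the join are the unions of a facet of $\De$ and a facet of $\Ga$. Hence,
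with $h$ computed in the respective factors,
\begin{equation}\label{K}
K=\{F\cup G\mid h(F)+h(G)+1\ge m\}.
\end{equation}
As $\dim(F\cup G)=\dim F+\dim G+1$, each face $F\cup G$ of $K$ has the
following two properties:
\begin{enumerate}
\item[(a)] $\De\up{h(F)}*\Ga\up{h(G)}\subseteq K$;
\item[(b)] if $\dim(F\cup G)<m$, then $F$ or $G$ is a nonfacet.
\end{enumerate}

\smallskip
{\bf Homotopy version.}
Choose $v,f_t$ for $\De$ and $w,g_t$ for $\Ga$ as in Lemma~\ref{homotopy}, and
set
$$\Phi_t\big((1-\lambda)x+\lambda y\big)=(1-\lambda)f_t(x)+\lambda g_t(y).$$
Then $\Phi_0=\id$, and $\Phi_t(K)\subseteq K$ by (a). By (b), $\Phi_1$ sends
the $(m-1)$-skeleton of $K$ into $A\cup B$, where
$$A=K\cap(v*\Ga),\qquad B=K\cap(\De*w).$$

Since $h(v)=\dim\De$ and $h(w)=\dim\Ga$, we see from \eqref{K} that $A$ is a
cone with apex $v$, that $B$ is a cone with apex $w$, and that $A\cap B$ is
the edge $vw$. Keep this edge fixed, slide the other vertices of each cone to
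its apex, and extend linearly over the faces. This deforms $A\cup B$ onto the
edge, so $A\cup B$ is contractible.

Now any map $S^r\to K$ with $r<m$ can be deformed into the $(m-1)$-skeleton,
then by $\Phi_t$ into $A\cup B$, and then to a point. So the nonempty space
$K$ is $(m-1)$-connected.

\smallskip
{\bf Homology version.}
Write $F*G$ for the oriented face that lists $F$ before $G$, and extend $*$
bilinearly. With $|F|$ the number of vertices of $F$, we have
$\partial(F*G)=\partial F*G+(-1)^{|F|}F*\partial G$.
Choose $s,f$ for $\De$ and $s',g$ for $\Ga$ as in Lemma~\ref{chain}, and set
$$S(F*G)=sF*G+(-1)^{|F|}fF*s'G.$$
By (a), $S$ preserves $C(K)$. On expanding $(\partial S+S\partial)(F*G)$, the
terms $sF*\partial G$ and $f\partial F*s'G$ each occur twice with opposite
signs. What remains is
$$(F-fF)*G+fF*(G-gG)=F*G-fF*gG.$$
By (b), $fF*gG=0$ for all faces of $K$ of dimension less than $m$. Hence
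$z=\partial Sz$ for every cycle $z$ of $K$ of dimension less than $m$.
\end{proof}

We recall from \cite{bww} how the Cohen-Macaulay statements follow.

\begin{cor}
The complex $\De*\Ga$ is S(H)CM exactly when both factors are.
\end{cor}

\begin{proof}
We have $\lk_{\De*\Ga}(F\cup G)=\lk_\De F*\lk_\Ga G$, so Theorem~\ref{join}
gives one direction. For the other, choosing $G$ or $F$ to be a facet shows
that each link in a factor is a link in the join.
\end{proof}

Let $\hat P$ arise from the poset $P$ by adjoining a new least element
$\hat0$ and a new greatest element $\hat1$.

\begin{cor}\label{int}
For $P$ to be SHCM (resp.\ SCM), it is necessary and sufficient that all open
intervals of $\hat P$ be sequentially connected (resp.\ sequentially acyclic).
\end{cor}

\begin{proof}
The link of a chain $x_1<\dots<x_k$ is the join of the order complexes of
$(\hat0,x_1),(x_1,x_2),\dots,(x_k,\hat1)$, so sufficiency follows from
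Theorem~\ref{join}. Conversely, the order complex of $(x,y)$ is a link: take
the union of maximal chains of $[\hat0,x]$ and $[y,\hat1]$, and delete
$\hat0$ and $\hat1$.
\end{proof}

\section{Homotopy type}\label{type}

Lemma~\ref{homotopy} exhibits a sequentially connected complex as a homotopy
retract of a wedge of spheres, with one sphere for each facet. This leads
directly to its homotopy type, without computing its homology or invoking the
Whitehead theorem.

Besides cellular approximation \cite[Theorem~4.8]{ha}, we use the following
standard facts \cite[Examples~1.21 and~4.26, Theorem~1A.4]{ha}. If $V$ is a
wedge of $i$-spheres, then $\pi_i(V)$ is the free group ($i=1$) or the free
abelian group ($i\ge2$) on the spheres. So based homotopy classes of maps
$V\to X$ correspond bijectively to homomorphisms $\pi_i(V)\to\pi_i(X)$.
Subgroups of free groups are free, and likewise for free abelian groups.

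\begin{thm}[{\cite[Theorem~2.2]{bww}}]
A sequentially connected complex $\De$ is homotopy equivalent to a wedge of
spheres, each of which has the dimension of some facet of $\De$.
\end{thm}

\begin{proof}
We may assume that $\dim\De\ge1$. Take $v$ and $f_t$ from
Lemma~\ref{homotopy}, choosing the constant path on $v\times I$. All maps and
homotopies below preserve base points. Collapsing the union of the nonfacets
to a point gives a quotient map
$$q:\De\to W=\bigvee_i W_i,$$
where $W_i$ is a wedge of $i$-spheres, one for each $i$-dimensional facet. By
part (ii) of the lemma, $f_1=pq$ for some $p:W\to\De$. Thus $pq\simeq\id$, and
$e=qp$ satisfies $e^2\simeq e$.

By part (i), $e$ maps $W_i$ into $\bigvee_{j\ge i}W_j$, whose $i$-skeleton is
$W_i$. Cellular approximation gives $e\simeq\bigvee e_i$ with
$e_i:W_i\to W_i$, and $e_i^2\simeq e_i$ because $W_i$ is a retract of $W$.

For $i\ge1$, the image of the idempotent induced by $e_i$ on $\pi_i(W_i)$ can
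be identified with $\pi_i(V_i)$ for a wedge $V_i$ of $i$-spheres. The
projection onto this image and its inclusion are induced by maps
$b_i:W_i\to V_i$ and $a_i:V_i\to W_i$, and then $a_ib_i\simeq e_i$ and
$b_ia_i\simeq\id$. For $i=0$ such maps exist with $V_0=e_0(W_0)$. Note that
$V_i$ is a point if $\De$ has no $i$-dimensional facet.

Put $a=\bigvee a_i$ and $b=\bigvee b_i$. Then
$$(pa)(bq)\simeq peq=pqpq\simeq\id,\qquad (bq)(pa)=bea\simeq baba\simeq\id,$$
so $\De\simeq\bigvee V_i$.
\end{proof}

\section{Duval's criterion for semipure posets}\label{semi}

Call a poset $P$ {\em semipure} if each $P_{\le x}$ is pure, and let the
{\em rank} $r(x)$ be the dimension of $\De(P_{\le x})$. For
$0\le j\le\dim\De(P)$, let $P^{[j]}$ and $P\up j$ be the lower order ideals
generated by the elements of rank $j$ and of rank at least $j$, respectively.
Then $P^{[j]}$ is pure of dimension $j$, and $\De(P\up j)=\De(P)\up j$.

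We compare the two ideals by attaching cones, a standard device found for
instance in the Morse theory of Bestvina and Brady \cite[\S2]{bb}.

\begin{lem}\label{cones}
Let $Q$ be semipure, and let $0\le j\le\dim\De(Q)$. Suppose that $Q_{<y}$ is
$(j-1)$-connected whenever $r(y)>j$. Then $Q\up j$ is $(j-1)$-connected if and
only if $Q^{[j]}$ is. The corresponding statement holds for acyclicity.
\end{lem}

\begin{proof}
The ideal $Q^{[j]}$ consists of the elements of $Q\up j$ of rank at most $j$.
Add the other elements one at a time, in order of increasing rank. Adding $y$
changes the order complex from $X$ to $Y=X\cup(y*L)$, where $L=\De(Q_{<y})$.

As $L$ is $(j-1)$-connected and $y*L$ is contractible, the pair $(y*L,L)$ is
$j$-connected. So the $j$-skeleton of the cone can be deformed into $L$
keeping $L$ fixed \cite[Lemma~4.6]{ha}. By cellular approximation $(Y,X)$ is
$j$-connected, whence $\pi_i(X)\cong\pi_i(Y)$ for $i<j$. In the acyclic case,
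$H_i(Y,X)\cong\tilde H_{i-1}(L)=0$ for $i\le j$, whence
$\tilde H_i(X)\cong\tilde H_i(Y)$ for $i<j$.
\end{proof}

\begin{thm}[{\cite[Theorem~5.1]{bww}}]
Let $P$ be semipure. Then $P$ is SHCM (resp.\ SCM) exactly when every
$P^{[k]}$ is HCM (resp.\ CM).
\end{thm}

\begin{proof}
By Corollary~\ref{int}, each condition says that certain open intervals are
sequentially connected. The intervals $(x,y)$ with $y\ne\hat1$ are the same
for $P$ as for the family of all $P^{[k]}$. So we may assume that these
intervals, which are pure, are sequentially connected.

The remaining intervals for $P$ are the semipure posets $Q=(x,\hat1)$. The
remaining nonempty intervals for the posets $P^{[k]}$ are the ideals $Q^{[j]}$
of these same posets $Q$, where $j=k-r(x)-1$ and $r(\hat0)=-1$. If $y$ has
rank greater than $j$ in $Q$, then $Q_{<y}=(x,y)$ is pure of dimension at
least $j$, and so is $(j-1)$-connected. By Lemma~\ref{cones}, $Q$ is
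sequentially connected if and only if each $Q^{[j]}$ is $(j-1)$-connected,
that is, sequentially connected. The two conditions are therefore equivalent.
Reading ``acyclic'' for ``connected'' throughout proves the homology version.
\end{proof}

\end{document}
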